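\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propos}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\Mer}{\operatorname{Mer}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Nonminimal hypersurfaces and algebraic groups]{Mappings From Nonminimal Hypersurfaces and Singular Differential Equations on Algebraic Groups}
\author{Claude}
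\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the singularities that a holomorphic mapping from a nonminimal real-analytic hypersurface $M$ into a real-algebraic set can have along the complex hypersurface $\{w=0\}\subset M$. Suppose that the target contains no complex curves, or that the mapping is an equivalence and $M$ is holomorphically nondegenerate. Then the mapping is algebraic over meromorphic functions and a solution of one ODE $w^mg^{-1}g'=a(w^{1/\kappa})$ on an algebraic group, where $m$ is the nonminimality order. Conversely, every meromorphic equation of this type occurs. A similar structure theorem holds in any CR codimension. For mappings into hyperquadrics we solve the inverse monodromy problem, and we classify Levi regular pseudospherical hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

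Let $M'\subset\C^N$ be a real-algebraic set. The model case is the affine part of a \emph{hyperquadric}
$$\Q=\{\xi\in\CP^n:\ \xi^*H\xi=0\},$$
where $H$ is a nondegenerate indefinite Hermitian matrix. Let $M\subset\C^n$, $n\ge2$, be a connected real-analytic hypersurface, and $f$ a germ of a holomorphic map sending $M$ into $M'$. If $M$ is algebraic too, then under mild nondegeneracy conditions $f$ is algebraic, see S.~Webster \cite{We} and D.~Zaitsev \cite{Za}. If $M$ is only analytic but is \emph{minimal}, that is, contains no complex hypersurface, one has the continuation theorems of S.~Pinchuk \cite{Pi}, D.~Hill and R.~Shafikov \cite{HS}, and R.~Shafikov and K.~Verma \cite{SV}. In that setting algebraicity is replaced by algebraicity over the field of meromorphic functions, see \cite{CPS}, \cite{MMZ}.

Our subject is the remaining case, in which $M$ contains a complex hypersurface $X$ and is not Levi flat. In \emph{normal coordinates} $(z,w)\in\C^{n-1}\times\C$, $w=u+iv$, we have $X=\{w=0\}$, and $M$ is given by
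\begin{equation}\label{e.M}
v=u^m\Phi(z,\bar z,u),\qquad \Phi(z,0,u)=\Phi(0,\bar z,u)=0,\quad \Phi(z,\bar z,0)\not\equiv0 .
\end{equation}
The integer $m\geq1$ is an invariant, and $M$ is called \emph{$m$-nonminimal}. Put $M^\pm=M\cap\{\pm u>0\}$. One calls $M$ \emph{pseudospherical} if $M^+$ or $M^-$ is locally equivalent to a hyperquadric.

I.~Kossovskiy and R.~Shafikov \cite{KS1} proved that if $M\setminus X$ is Levi nondegenerate, then a local equivalence with a hyperquadric continues to the complement of $X$ with projective monodromy. They pointed out an analogy with singular linear ODEs. For $n=2$ the analogy was turned into an actual second order equation in \cite{KS2}, \cite{KS3}, \cite{KL}. This led to the solution of the dimension problem in $\C^2$ and to the discovery of divergent formal and nonanalytic smooth equivalences. For hyperquadrics with $n>2$, the results of \cite{KS1} describe the branching of the map but not its singularity at $X$. We know of no earlier description of the singularity for other targets. The following example shows that linear equations cannot give the general answer.

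\begin{ex}\label{ex.sn}
Let $\operatorname{sn}$ be a Jacobi elliptic function with modulus in $(0,1)$ and imaginary period $2\pi i\lambda$. The equation
$$\operatorname{sn}\big(2i\lambda\arctan(v/u)\big)=i|z|^2$$
defines a $1$-nonminimal hypersurface $v=u\,(|z|^2/2\lambda+\dots)$ in $\C^2$. By the addition theorem for $\operatorname{sn}$, the map
$$f(z,w)=\big(z,\operatorname{sn}(\lambda\log w)\big)$$
sends $M^+$ into a real-algebraic hypersurface. It is single-valued and meromorphic off $X$, and has an essential singularity along $X$. For an equivalence of a $1$-nonminimal hypersurface with the sphere this is excluded by \cite[Theorem 3]{KS2}. The equation behind $f$ is $wg^{-1}g'=\lambda$ on an elliptic curve.
\end{ex}

Our main result says that there is always such an equation, on a suitable algebraic group. We call a holomorphic germ $f:(\C^n,p)\to\C^N$ with $f(M)\subset M'$ \emph{admissible} if one of the following holds:
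\begin{enumerate}
\item[(a)] a neighbourhood of $f(p)$ in $M'$ contains no complex curve;
\item[(b)] $N=n$, $f$ is biholomorphic, $\dim M'=\dim M$, and $M$ is holomorphically nondegenerate, i.e., no nonzero germ of a holomorphic vector field is tangent to $M$.
\end{enumerate}
For instance, every map into a sphere of any dimension is admissible. All algebraic groups below are complex, and $\g$ is the Lie algebra of $G$.

\begin{main}\label{t.1}
Let $M$ be given by \eqref{e.M}. There is a polydisc $U_1\ni0$ such that the following holds for every admissible germ $f$ at a point of $(M\setminus X)\cap U_1$.

\smallskip
(i) Each component of $f$ is a root of a monic polynomial whose coefficients continue meromorphically along every path in $U_1\setminus X$.

\smallskip
(ii) There are a connected algebraic group $G$, an integer $\kappa\ge1$, a holomorphic germ $a:(\C,0)\to\g$ and a solution $g$ of
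\begin{equation}\label{e.ode}
w^m\,g^{-1}\frac{dg}{dw}=a(w^{1/\kappa})
\end{equation}
such that, near the origin, these coefficients lie in the field generated by the rational functions of $g(w)$ and the germs at $0$ of meromorphic functions of $(z,w^{1/\kappa})$. One can take $G=\mathrm{GL}_l(\C)\times G_1$ with $G_1$ commutative.
\end{main}

Thus, up to algebraic operations, the singularity of $f$ is built from functions of one variable: solutions of a linear system of Poincar\'e rank at most $m-1$, and possibly degenerate Abelian functions of integrals. For $m=1$ only powers $w^\lambda$, $\log w$ and Abelian functions of $\log w$ are needed. No assumption is made on the Levi form of $M$. The next theorem shows that no smaller class of functions suffices. (Equation \eqref{e.ode} takes the form below, with another $m$, in the variable $w^{1/\kappa}$.)

\begin{main}\label{t.2}
For every connected algebraic group $G$ of dimension $l\geq1$ there is a germ $M'\subset\C^{2l+1}$ of a strictly pseudoconvex real-algebraic hypersurface with the following property. For every equation $w^mg^{-1}g'=a(w)$, where $m\ge1$ and $a:(\C,0)\to\g$ is holomorphic, there are an $m$-nonminimal hypersurface $M\subset\C^{2l+1}$, strictly pseudoconvex off $X$, and local equivalences $f$ of $M$ with $M'$ at points arbitrarily close to $0$, such that a solution $g(w)$ is an algebraic function of $z$ and $f(z,w)$.
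\end{main}

In higher CR codimension the ODE is replaced by a Pfaffian system. We state this result for arbitrary maps. We write $\Mer(U)$ for the field of meromorphic functions on $U$, and $\mathfrak{hol}(M,q)$ for the real Lie algebra of germs of infinitesimal automorphisms.

\begin{main}\label{t.3}
Let $M\ni0$ be a connected generic real-analytic submanifold of $\C^n$, minimal at some point. There are neighbourhoods $U_1\subset U$ of $0$ with the following property, where $K=\Mer(U)$. Let $f$ be a holomorphic germ at $p\in M\cap U_1$ sending $M$ into a real-algebraic set $M'$. Then there are a connected algebraic group $G$, a $\g$-valued $1$-form $\omega$ with coefficients algebraic over $K$, and a solution of $g^{-1}dg=\omega$ near a point $q\in M$ arbitrarily close to $p$, such that:

\smallskip
(i) After renumbering the components, $f(Z)=\Psi(Z,f_1(Z),\dots,f_r(Z))$ near $q$. Here $\Psi(Z,t)$ is holomorphic, is algebraic over $K(g)(t)$, and sends $M$ into $M'$ for each $t$. If $f$ is admissible, then $r=0$, so $f$ is algebraic over $K(g)$.

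\smallskip
(ii) In case {\rm(b)}, the field generated over $K$ by $f$ and all its derivatives has transcendence degree at most $\dim\mathfrak{hol}(M,q)$. In particular, if $M$ has no infinitesimal automorphisms, then $f$ is algebraic over $K$.
\end{main}

For hyperquadrics the equation is linear. It was shown in \cite{KS1} that the two sides of $X$ may be modelled on different hyperquadrics (see also J.~Merker \cite{Me}). This phenomenon and the monodromy turn out to be the same invariant.

\begin{main}\label{t.4}
Let $M$ be given by \eqref{e.M}, and let $F$ be a biholomorphic germ at a point of $M^+\cap U_1$ sending $M$ into $\Q^+=\{\xi^*H_+\xi=0\}\subset\CP^n$. Then $F$ continues meromorphically along every path in $U_1\setminus X$, and:

\smallskip
(i) Near the origin $F=Y(w)P(z,w)$ in homogeneous coordinates, where the vector $P$ is holomorphic at $0$, and $Y$ is a fundamental matrix of a system $w^mY'=YA(w)$ with $A$ holomorphic at $0$.

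\smallskip
(ii) The branch continued through $\{\im w<0\}$ sends $M^-$ into a hyperquadric $\Q^-=\{\xi^*H_-\xi=0\}$, and the monodromy of $F$ is $\sigma=H_+^{-1}H_-$.

\smallskip
(iii) Every pair $(\Q^+,\Q^-)$ occurs, with $M\setminus X$ Levi nondegenerate. A projective transformation is the monodromy of a pseudospherical hypersurface if and only if it is conjugate to a real one.
\end{main}

In particular, $F$ is single-valued exactly when $\Q^+=\Q^-$. For $m=1$ the system in (i) is Fuchsian, so this is also the criterion for $F$ to extend meromorphically across $X$.

Following \cite{KS2}, we call $M$ \emph{Levi regular} if the matrix $(\Phi_{z_j\bar z_k}(0))$ is nondegenerate. By \cite[Theorem 3.1]{KS2}, this holds for every $M\subset\C^2$ that is spherical at all points off $X$. The introduction of \cite{KS2} leaves open whether nonminimal spherical hypersurfaces have finite-dimensional moduli. In the Levi regular case we obtain a classification, stated here in simplified form (see Section~\ref{s.8} for the definitions).

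\begin{main}\label{t.5}
Levi regular $m$-nonminimal pseudospherical germs modelled on $\Q\subset\CP^n$, up to biholomorphism, correspond bijectively to marked systems $u^mY'=YA(u)$, $A(u)\in\mathfrak{su}(H)$, up to gauge transformations and changes of $u$. The matrix $A$ can always be taken polynomial. All classes are represented in countably many families, each with at most $m(n^2+2n)+2n-1$ real parameters.
\end{main}

\begin{rema}
The use of transcendence degree in the reflection principle is due to Pushnikov and was developed in \cite{CPS}, \cite{MMZ}. Proposition~\ref{p.maps} adapts their argument. At a minimal point, CR functions that are rational in antiholomorphic functions are meromorphic. We show that near a nonminimal point they instead solve differential equations whose general solution depends rationally on the constants of integration. The principle that such equations come from algebraic groups goes back to P.~Painlev\'e, and was made rigorous by H.~Umemura \cite{Um} and K.~Nishioka \cite{Ni}. We prove the version we need in Section~\ref{s.4}.
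\end{rema}

Section~\ref{s.2} collects facts on Segre varieties and differential fields. In Section~\ref{s.3} we attach to $M$ a field that controls all its maps into algebraic sets. In Section~\ref{s.4} we study this field with Segre chains and prove Theorem~\ref{t.3}. Section~\ref{s.5} reduces the hypersurface case to an addition formula in one variable, and Section~\ref{s.6} derives the ODE and completes the proofs of Theorems~\ref{t.1} and~\ref{t.2}. Theorems~\ref{t.4} and~\ref{t.5} are proved in Sections~\ref{s.7} and~\ref{s.8}.

\section{Background: Segre varieties and differential fields}\label{s.2}

Let $M\ni0$ be a generic real-analytic submanifold of $\C^n$. In normal coordinates $Z=(z,w)$ it is given by $w=Q(z,\bar z,\bar w)$, where
$$Q(z,0,\tau)=Q(0,\chi,\tau)=\tau,\qquad Q(z,\chi,\bar Q(\chi,z,w))=w,$$
see \cite{BER}. Fix a small polydisc $U$ centred at $0$. Write $\zeta=(\chi,\tau)$, and let $\cM$ be the component through the origin of
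$$\{(Z,\zeta)\in U\times U:\ w=Q(z,\chi,\tau)\}.$$
Both $(Z,\chi)$ and $(z,\zeta)$ are coordinates on $\cM$. The fibres of the projections $Z$ and $\zeta$ are the Segre varieties and their conjugates. The manifold $\cM$ is Stein. We shall use without comment that meromorphic functions on a Stein manifold are quotients of holomorphic ones. Throughout, $p$ lies in the component of $M\cap U$ through $0$, so that $(p,\bar p)\in\cM$.

A \emph{Segre chain} is a sequence $(Z^0,\zeta^1,Z^1,\dots,\zeta^j,Z^j)$ with all $(Z^{i-1},\zeta^i)$ and $(Z^i,\zeta^i)$ in $\cM$. Let $\cS_j$ be the component through $0$ of the manifold of such chains. It contains $c_p=(p,\bar p,\dots,p)$, and its projections to $\cM$ are submersions. The submersion $Z^j:\cS_j\to U$ has the section $Z\mapsto(Z,(0,w),Z,\dots,Z)$. Likewise $Z\mapsto(Z,(0,w))$ is a section of $\cM\to U$.

\begin{lem}\label{l.chain}
If $M$ is minimal at $p$, then for some $j$ there are chains in $\cS_j$, arbitrarily close to $c_p$ and with $Z^0=Z^j=p$, at which $(Z^0,Z^j)$ is a submersion.
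\end{lem}

\begin{proof}
By the minimality criterion \cite[Ch.~X]{BER}, for some $i$ the restriction of $Z^i$ to $\{Z^0=p\}$ has rank $n$ at chains arbitrarily close to $c_p$. At such a chain $(Z^0,Z^i)$ is a submersion. Follow the chain by its reverse. With the middle point fixed, the two ends then move independently.
\end{proof}

We turn to algebra. Fields have characteristic zero, and juxtaposition of fields denotes the compositum. An element of $FF'$ can be written as $(b\cdot a)/(d\cdot a)$ with $a\in F^r$ and $b,d\in (F')^r$, where $b\cdot a=\sum b_ia_i$.

\begin{lem}\label{l.const}
Let $C$ be the field of constants of a family of derivations of a field, and $F$ a subfield stable under these derivations.

(i) $F$ and $C$ are linearly disjoint over $F\cap C$.

(ii) If $F\subset F_1\subset FC$ and $F_1$ is stable, then $F_1=F(F_1\cap C)$.
\end{lem}

\begin{proof}
Take a shortest linear relation over $F$ among given constants, with one coefficient equal to $1$. Differentiation gives shorter relations, so all the coefficients are constant. This proves (i). By (i) for $F_1$, the fields $F_1$ and $FC$ are linearly disjoint over $F(F_1\cap C)$, which gives (ii).
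\end{proof}

\begin{lem}\label{l.sub}
Let $\cS$ be a connected complex submanifold of a domain in a complex vector space, and $\pi:\cS\to B$ a holomorphic submersion onto a domain, with a holomorphic section. Let $c\in\cS$, and let $\Omega$ be the field of meromorphic germs at $\pi(c)$, identified with its pull-back. Then $\Mer(\cS)$ and $\Omega$ are linearly disjoint over $\Mer(B)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l.const}(i) to the meromorphic vector fields on $\cS$ tangent to the fibres. It remains to show that $\Mer(\cS)\cap\Omega=\Mer(B)$. An element $e$ of the intersection is annihilated by these fields on all of $\cS$, so it is everywhere locally a pull-back. The germs obtained along the section form a function $e_0\in\Mer(B)$, and $e=e_0\circ\pi$ by connectedness.
\end{proof}

\begin{lem}\label{l.desc}
Let $e=(b\cdot a)/(d\cdot a)$ be a meromorphic germ in $(w,s)\in\C\times\C^j$ at $(w_1,0)$, where $a$ is holomorphic near $\Delta\times\{0\}$ for a disc $\Delta\ni w_1$, and $b,d$ are meromorphic germs in $w$. Suppose that $e$ is holomorphic at general points of $\{s=0\}$ and that its Taylor coefficients in $s$ lie in a field of germs $E\supset\Mer(\Delta)$. Then $b,d$ can be chosen with entries in $E$.
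\end{lem}

\begin{proof}
Expanding $(d\cdot a)e=b\cdot a$ in $s$ gives linear equations for $(b,d)$ with coefficients in $E$. The given solution is a linear combination of solutions over $E$, and one of these has $d\cdot a\ne0$.
\end{proof}

Elements $e_1,\dots,e_r$ of a field with commuting derivations are linearly dependent over the constants if and only if all their \emph{Wronskians} $\det(\partial^{\beta_i}e_j)$, $|\beta_i|<r$, vanish \cite[Ch.~II, \S1]{Ko}.

Let $K\subset E$ be differential fields with constants $\C$. Let $\cU$ be a universal differential extension of the fields under consideration, and $\cC$ its field of constants. The extension $E/K$ is \emph{strongly normal} if it is finitely generated as a differential field, and $\iota(E)\subset E\cC$ for every differential $K$-embedding $\iota:E\to\cU$. (This implies $\iota(E)\cC=E\cC$, see \cite[Ch.~VI, \S3]{Ko}.) Inside a field with constants $\C$, this property is clearly preserved by finite composita and by extension of $K$. We use the following theorem of E.~Kolchin, see \cite[Ch.~VI]{Ko} and \cite{KoL}.

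\begin{thm}\label{t.kol}
A strongly normal extension $E/K$ is finitely generated as a field. There are a finite extension $K'$ of $K$, a connected algebraic group $G$ with $\dim G=\operatorname{tr.deg}_KE$, and a point $g\in G(EK')$ such that $EK'=K'(g)$ and $g^{-1}\partial g\in\g\otimes K'$ for each of the given derivations $\partial$.
\end{thm}

\section{The reflection field}\label{s.3}

We work in the field of meromorphic germs on $\cM$ at $(p,\bar p)$. It contains $K=\Mer(U)$, regarded as functions of $Z$, and $\cK=\Mer(\cM)$. It also contains the field $\Omega$ of germs depending only on $Z$ and the field $\Omega^*$ of germs depending only on $\zeta$. The involution $e^*(Z,\zeta)=\overline{e(\bar\zeta,\bar Z)}$ preserves $\cK$ and exchanges $\Omega$ and $\Omega^*$. The field $\Omega$ consists of the constants of the derivations $\partial/\partial\chi_j$ in the coordinates $(Z,\chi)$. All holomorphic vector fields on $\cM$ preserve $\cK$, $\cK\Omega$ and $\cK\Omega^*$.

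\begin{dfn}
The \emph{reflection field} of $M$ at $p$, relative to $U$, is
$$\cR=\Omega\cap\cK\Omega^*.$$
\end{dfn}

It is a differential field containing $K$. The coefficients allowed in the definition are meromorphic on all of $\cM$, and this is how germs at $p$ acquire information about the origin.

\begin{propos}\label{p.refl}
We have $\cK\cR=\cK\cR^*$. The fields $\Omega$ and $\cK\Omega^*$ are linearly disjoint over $\cR$.
\end{propos}

\begin{proof}
The field $\cK\Omega\cap\cK\Omega^*$ lies between $\cK$ and $\cK\Omega$ and is stable under the $\partial/\partial\chi_j$. By Lemma~\ref{l.const}(ii) it equals $\cK\cR$. It is also invariant under $*$. The second claim is Lemma~\ref{l.const}(i).
\end{proof}

\begin{propos}\label{p.maps}
Let $f$ be a holomorphic germ at $p$ with $f(M)\subset M'$, and let $f'=(f_1,\dots,f_r)$ be a transcendence basis of $\cR(f)$ over $\cR$. Near a general point $q\in M$ close to $p$ we have $f=\Psi(Z,f')$, where $\Psi(Z,t)$ is holomorphic, is algebraic over the field generated by $t$ and finitely many elements of $\cR$, and sends $M$ into $M'$ for all $t$ near $f'(q)$. If $f$ is admissible, then $r=0$.
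\end{propos}

\begin{proof}
For $j>r$ choose a nonzero $P_j\in\cR[t,x]$ of least degree in $x$ with $P_j(f',f_j)=0$. Then $\partial_xP_j(f',f_j)\neq0$. A generic submanifold is a set of uniqueness. So at a general $q\in M$ the coefficients of the $P_j$ are holomorphic and these derivatives do not vanish. Put $\Psi_j=t_j$ for $j\le r$, and for $j>r$ solve $P_j(t,\Psi_j)=0$ by the implicit function theorem, so that $f=\Psi(Z,f')$.

By Proposition~\ref{p.refl}, $f'$ is algebraically independent over $\cK\Omega^*$, and $(f')^*$ is algebraically independent over $\cK\Omega$. Hence the $2r$ functions $f',(f')^*$ are algebraically independent over $\cK\cR=\cK\cR^*$. Let $\rho'$ be a polynomial vanishing on $M'$, and consider on $\cM\times\C^{2r}$ the germ
$$B=\rho'\big(\Psi(Z,t),\bar\Psi(\zeta,\tilde t)\big).$$
If $B\not\equiv0$, it satisfies an equation $\sum c_k(t,\tilde t)B^k=0$ with $c_k\in\cK\cR[t,\tilde t]$ and $c_0\ne0$. The substitution $t=f'$, $\tilde t=(f')^*$ annihilates $B$ and gives $c_0(f',(f')^*)=0$, a contradiction. Thus $B\equiv0$, and $\Psi(\cdot,t)$ sends $M$ into $M'$.

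Suppose that $r>0$. Then $\Psi(q,\cdot)$ embeds a polydisc into $M'$, which excludes (a). In case (b) we may assume that $f(q)$ is a nonsingular point of $M'$, so that $M'=f(M)$ near it. The maps $f^{-1}\circ\Psi(Z,f_1+\varepsilon,f_2,\dots,f_r)$ preserve $M$ for all small complex $\varepsilon$. Their derivative at $\varepsilon=0$ is a nonzero holomorphic vector field tangent to $M$, which excludes (b).
\end{proof}

\section{Segre chains and algebraic groups}\label{s.4}

In this section we show that $\cR$ is exhausted by subfields of strongly normal extensions of $K$. We start with an algebraic criterion.

\begin{lem}\label{l.crit}
Let $K\subset\Omega$ be differential fields with constants $\C$, and let $I$ be a set of differential polynomials in one unknown over $K$. Let $a_1,\dots,a_r\in\Omega$ be linearly independent over $\C$. Suppose that for every zero $\psi\in\cU$ of $I$ the $2r$ elements $a_i,\psi a_i$ are linearly dependent over $\cC$. Then the zeros of $I$ in $\Omega$ generate a strongly normal extension $E$ of $K$.
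\end{lem}

\begin{proof}
By Lemma~\ref{l.const}, $\Omega$ and $\cC$ are linearly disjoint over $\C$. So $d\cdot a\ne0$ for $0\ne d\in\cC^r$, and every zero of $I$ in $\cU$ has the form
$$h(b,d)=\frac{b\cdot a}{d\cdot a},\qquad b,d\in\cC^r,\quad d\ne0 .$$
After clearing denominators, the condition that $h(b,d)$ be a zero of $I$ becomes a system of polynomial equations for $(b,d)$ over $\Omega$. Expanding the coefficients in a basis of $\Omega$ over $\C$ gives an equivalent system over $\C$. Together with $d\ne0$ it defines a quasi-affine variety $T$ over $\C$, and $h(T(\C))$ is the set of zeros of $I$ in $\Omega$.

The linear equations
$$b\cdot x=h(b,d)\,(d\cdot x),\qquad (b,d)\in T(\C),$$
have coefficients in $E$ and are satisfied by $x=a$. Hence $a$ is an $\Omega$-linear combination of finitely many solutions $a^\nu\in E^r$. The polynomials
$$(b\cdot a^\nu)(d\cdot a)-(b\cdot a)(d\cdot a^\nu)$$
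vanish on $T(\C)$. By expansion in a basis and the Nullstellensatz, they vanish on $T(\cC)$. For any $(b,d)\in T(\cC)$ some $d\cdot a^\nu$ is nonzero, and then $h(b,d)=(b\cdot a^\nu)/(d\cdot a^\nu)$.

Thus $E$ is generated as a differential field by the entries of the $a^\nu$, and every zero of $I$ in $\cU$ lies in $E\cC$. A differential $K$-embedding takes zeros of $I$ to zeros of $I$, so it takes $E$ into $E\cC$.
\end{proof}

\begin{propos}\label{p.sn}
In the setting of Lemma~\ref{l.sub}, let $x$ be a tuple of holomorphic functions on $\cS$ such that $(\pi,x)$ are coordinates at $c$. Let $\Omega_x$ be the field of germs at $c$ depending only on $x$, and put
$$\mathcal A=\Omega\cap\Mer(\cS)\,\Omega_x .$$
Then every finite subset of $\mathcal A$ lies in a strongly normal extension of $\Mer(B)$ contained in $\mathcal A$.
\end{propos}

\begin{proof}
Put $L=\Mer(\cS)$. The derivations $\partial/\partial\pi_i$ in the coordinates $(\pi,x)$ are meromorphic vector fields on $\cS$, and their field of constants is $\Omega_x$. So $\mathcal A$ is a differential field. It suffices to treat one element $\varphi\in\mathcal A$. Let $I$ be the set of all differential polynomials over $\Mer(B)$ vanishing at $\varphi$.

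Write $\varphi=(b\cdot a)/(d\cdot a)$, where $b,d\in\Omega_x^r$ and the entries of $a\in L^r$ are linearly independent over $\Omega_x$. The Wronskians of the $2r$ elements $a_i,ya_i$ are finitely many differential polynomials $W_\nu(y)$ over $L$, and they vanish at $\varphi$. By Lemma~\ref{l.sub},
\begin{equation}\label{e.wr}
W_\nu=\sum\nolimits_j\lambda_{\nu j}P_{\nu j},\qquad \lambda_{\nu j}\in L,\quad P_{\nu j}\in I .
\end{equation}
So the $W_\nu$ vanish at every zero of $I$ in $\Omega$, and all these zeros belong to $\mathcal A$.

Restrict \eqref{e.wr} to a general slice $x=\mathrm{const}$ near $c$. The $a_i$ and $\lambda_{\nu j}$ become elements of $\Omega$, and some Wronskian of the $a_i$ stays nonzero. Restriction commutes with $\partial/\partial\pi_i$ and does not change the $P_{\nu j}$. The restricted identities show that $I$ and the restricted $a_i$ satisfy the hypothesis of Lemma~\ref{l.crit}.
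\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.3}]
Choose $U_1$ so that $M\cap U_1$ lies in the component of $M\cap U$ through $0$. The nonminimal points form a proper real-analytic subset of $M$, so we may assume that $M$ is minimal at $p$. Take $j$ from Lemma~\ref{l.chain} and put $L=\Mer(\cS_j)$. Applying Proposition~\ref{p.refl} to each link of a chain, we get the following equalities of fields of germs at $c_p$:
\begin{equation}\label{e.chain}
L\,\cR(Z^j)=L\,\cR^*(\zeta^j)=L\,\cR(Z^{j-1})=\dots=L\,\cR(Z^0).
\end{equation}
For finitely many elements of $\cR$, the resulting identities hold in a neighbourhood of $c_p$. This neighbourhood contains a chain $c$ as in Lemma~\ref{l.chain}. Apply Proposition~\ref{p.sn} at $c$, with $\pi=Z^j$ and with $x$ consisting of $Z^0$ and some further coordinate functions. We conclude that every finite subset of $\cR$ lies in a strongly normal extension $E\subset\Omega$ of $K$.

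Take $E$ containing the elements used in Proposition~\ref{p.maps}, and apply Theorem~\ref{t.kol}. The finite extension $EK'=K'(g)$ of $E$ is realized by germs at a general point $q\in M$ near $p$. With $\omega=g^{-1}dg$, this proves (i).

For (ii), note that $f^*$ is algebraic over $\cR^*\subset\cK\cR$. Enlarging $E$, we may assume that $\mathcal F=\cK K'(g,f,f^*)$ is finite over $\cK K'(g)$. Then $\mathcal F$ is a differential field. By Lemma~\ref{l.sub}, $g$ is a generic point of $G$ over $\cK K'$. So each right-invariant vector field $\eta$ on $G$ defines a derivation $D_\eta$ of $\mathcal F$ over $\cK K'$, and these span all such derivations.

The coordinate derivations of $\cM$ act on functions of $g$ through left-invariant fields with coefficients in $\cK K'$. Hence they commute with $D_\eta$. It follows that $D_\eta f$ depends only on $Z$ and $D_\eta f^*$ depends only on $\zeta$. Moving $q$, we may assume that they are holomorphic. Apply $D_\eta$ to the equations $\rho'(f,f^*)=0$ and pull back by $f$. We obtain a pair of vector fields, one in $Z$ and one in $\zeta$, whose sum is tangent to $\cM$. Such pairs form $\mathfrak{hol}(M,q)\otimes\C$. So the complex vector space $\{D_\eta f\}$ has dimension at most $\dim\mathfrak{hol}(M,q)$.

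If derivatives $\varphi_1,\dots,\varphi_e$ of components of $f$ are algebraically independent over $K$, they are so over $\cK K'$. Then the matrix $(D_\eta\varphi_i)$ has rank $e$. Its row with index $\eta$ depends linearly on $D_\eta f$, so $e\le\dim\mathfrak{hol}(M,q)$.
\end{proof}

\section{Extension along an arbitrary path}\label{s.5}

From now on $M$ is given by \eqref{e.M}. Then
$$Q(z,\chi,\tau)=\tau+\tau^m\Theta(z,\chi,\tau),\qquad\Theta(0,\chi,\tau)=\Theta(z,0,\tau)=0,\quad \Theta(z,\chi,0)\not\equiv0 .$$
Write $U=U^z\times\Delta_0$. We take $U$ so small that $\Delta_0$ lies in the unit disc and $|\Theta|,|\Phi|<1/2$. Then each link of a Segre chain multiplies the modulus of the last coordinate by at most $3/2$. Let $p=(z_0,w_0)\in M\cap U$ with $0\neq w_0\in\frac14\Delta_0$. Let $\Omega_w\subset\Omega$ consist of the germs depending only on $w$, and put $\cR_1=\cR\cap\Omega_w$.

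\begin{propos}\label{p.one}
$\cR=K\cR_1$.
\end{propos}

\begin{proof}
Let $e\in\cR$. By Proposition~\ref{p.refl}, $e=(b\cdot a)/(d\cdot a)$, where $a$ is holomorphic on $\cM$ and $b,d$ have entries in $\cR^*\subset\cK\Omega$. In the coordinates $(Z,\chi)$, all elements of $\cK\Omega$ continue meromorphically to a neighbourhood of $\{p\}\times U^z\subset\cM$. Continue the identity to $\chi=0$, where $\tau=w$. The germs $b,d$ still depend only on $\zeta$, and after clearing denominators they are holomorphic.

Now expand $(d\cdot a)e=b\cdot a$ in powers of $\chi$, with $\tau=\bar Q(\chi,z,w)$. The coefficients of $a$ and $\bar Q$ lie in $K$, and the derivatives of $b,d$ at $\zeta=(0,w)$ lie in $\Omega_w$. Some coefficient of $d\cdot a$ is nonzero, so $e\in K\Omega_w$. It remains to apply Lemma~\ref{l.const}(ii) to $K\subset\cR\subset K\Omega_w$ and the derivations $\partial/\partial z_j$.
\end{proof}

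The functions in $\cR_1$ obey an addition formula on the scale $|w|^m$.

\begin{propos}\label{p.add}
There are discs $\Delta\subset\frac14\Delta_0$ and $D$, centred at $0$ and independent of $p$, such that if $w_0\in\Delta$, then every $\varphi\in\cR_1$ satisfies near $(w_0,0)$ an identity
\begin{equation}\label{e.add}
\varphi(w+w^ms)=\frac{b(w)\cdot a(w,s)}{d(w)\cdot a(w,s)},
\end{equation}
where $a$ is holomorphic on $\Delta\times D$ and $b,d$ have entries in $\Omega_w$.
\end{propos}

\begin{proof}
Consider chains $((z',w),(\chi,\tau),(z,\tilde w))$ parametrized by the polydisc $z',\chi,z\in U^z$, $w\in\frac14\Delta_0$. By \eqref{e.chain} with $j=1$ and Proposition~\ref{p.one},
$$\varphi(\tilde w)=\frac{b(w)\cdot a}{d(w)\cdot a}$$
near $c_p$, with $a$ holomorphic on this polydisc and $b,d$ holomorphic at $w_0$. On the connected set $\{z=z',\,w=w_0\}$ we have $\tilde w=w_0$. So the identity continues to a neighbourhood of this set, and $d\cdot a\not\equiv0$ there. The function
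$$s=\frac{\tilde w-w}{w^m}=\Big(\frac\tau w\Big)^m\big(\Theta(z,\chi,\tau)-\Theta(z',\chi,\tau)\big)$$
is holomorphic on the polydisc, and $\tau/w$ has no zeros.

Choose a small open set of triples $(z_1,\chi_1,\xi)$ on whose closure the derivative of $\Theta(\cdot,\chi_1,0)$ at $z_1$ in the direction $\xi$ is nonzero. Consider the slices $z'=z_1$, $\chi=\chi_1$, $z=z_1+t\xi$. On each of them $s=0$ for $t=0$, and $\partial s/\partial t\ne0$ at $w=t=0$. So $(w,t)\mapsto(w,s)$ has an inverse on a bidisc $\Delta\times D$ independent of the slice. Arbitrarily small neighbourhoods of $(w,t)=(w_0,0)$ in these slices sweep out a set with interior points. Hence on one of the slices the germ of $d\cdot a$ at this point is nonzero. Restriction to that slice gives \eqref{e.add}.
\end{proof}

Shrink $D$ so that $m|s|<1/2$ on it, and put $U_1=U^z\times\frac12\Delta$. Let $\cS$ be the component of $\{(w,s)\in\Delta\times D:\ w+w^ms\in\Delta\}$ containing $\Delta\times\{0\}$. It is Stein.

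\begin{propos}\label{p.cont}
Let $p\in U_1$. Every finite subset of $\cR_1$ lies in a strongly normal extension $E\subset\Omega_w$ of $\Mer(\Delta)$ with the following properties. Each $\varphi\in E$ satisfies \eqref{e.add} with $a$ holomorphic on $\cS$ and $b,d$ over $E$, and continues meromorphically along every path in $\Delta\setminus\{0\}$.
\end{propos}

\begin{proof}
Apply Proposition~\ref{p.sn} with $\pi=w+w^ms$, $x=w$ and $c=(w_0,0)$. This gives $E$, all of whose elements satisfy \eqref{e.add} with $a$ holomorphic on $\cS$. The Taylor coefficients of $\varphi(w+w^ms)$ in $s$ are $w^{mj}\varphi^{(j)}/j!\in E$. By Lemma~\ref{l.desc} we can take $b,d$ over $E$.

Write $E=\Mer(\Delta)(y_1,\dots,y_k)$. Suppose that the $y_i$, and hence all elements of $E$, have been continued along a path up to, but not including, a point $w_1\in\Delta\setminus\{0\}$. The identities \eqref{e.add} for the $y_i$ persist. Choose $\delta>0$ such that $(w,s)\in\cS$ for $w$ near $w_1$ and $|s|<\delta$. Near the continued part of the path, and as close to $w_1$ as we like, there is a point $w_2$ at which all the $b,d$ are holomorphic and $d(w_2)\cdot a(w_2,s)\not\equiv0$. With $w=w_2$, formula \eqref{e.add} extends the $y_i$ meromorphically to the disc of radius $\delta|w_2|^m$ about $w_2$. This disc contains $w_1$, so the continuation proceeds along the whole path.
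\end{proof}

Part (i) of Theorem~\ref{t.1} follows from Propositions~\ref{p.maps}, \ref{p.one} and~\ref{p.cont}.

\section{The singular differential equation}\label{s.6}

Put $t=w^{1/\kappa}$, and let $\C(\{t\})$ be the quotient field of $\C\{t\}$. Let $g$ solve $g^{-1}g'=\alpha(w)$ with $\alpha\in\g\otimes\C(\{t\})$. We define its \emph{cocycle} by
$$\gamma(w,s)=g(w)^{-1}g(w+w^ms).$$
It is determined by
\begin{equation}\label{e.coc}
\gamma^{-1}\partial_s\gamma=w^m\alpha(w+w^ms),\qquad\gamma(w,0)=e .
\end{equation}
So $\gamma$ is a single-valued holomorphic function of $(t,s)$ for small $t\ne0$ and small $s$. If $w^m\alpha$ is holomorphic in $t$, then the right-hand side of \eqref{e.coc} is holomorphic at $t=s=0$, and so is $\gamma$. For linear groups there is a converse, proved by the classical saturation of a lattice (compare \cite{GL}).

\begin{lem}\label{l.lat}
Let $G=\mathrm{GL}_l(\C)$, and suppose that $\gamma$ is meromorphic at $t=s=0$. Then there is $T\in\mathrm{GL}_l(\C(\{t\}))$ such that $w^m(gT)^{-1}(gT)'$ is holomorphic in $t$.
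\end{lem}

\begin{proof}
Put $\nabla=d/dw+\alpha$, so that $(gx)'=g\nabla x$. Then $\gamma=\sum_j w^{mj}(\nabla^jI)s^j/j!$. The poles of $\gamma$ lie on $\{t=0\}$, so the matrices $w^{mj}\nabla^jI$ have poles of bounded order. Their columns therefore span a free $\C\{t\}$-module of rank $l$. This module is stable under $w^m\nabla$, because $w^m\,d/dw$ preserves $\C\{t\}$ and
$$w^m\nabla(w^{mj}\nabla^jI)=mj\,w^{m-1}\,w^{mj}\nabla^jI+w^{m(j+1)}\nabla^{j+1}I .$$
Let the columns of $T$ be a basis of it. Then $w^m(gT)^{-1}(gT)'=T^{-1}w^m\nabla T$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.1}(ii)]
The coefficients in question lie in $KE$, with $E$ as in Proposition~\ref{p.cont}.

\smallskip
\noindent{\bf Step 1: the group.} Regard the elements of $E$ as meromorphic functions of $\log w$ for small $|w|$. The field of all such germs has constants $\C$ and contains the algebraically closed field $k_\infty$ of convergent Puiseux series. The extension $k_\infty E/k_\infty$ is strongly normal. By Theorem~\ref{t.kol}, $k_\infty E=k_\infty(g)$, where $g$ takes values in a connected algebraic group $G$ and $\alpha=g^{-1}g'\in\g\otimes k_\infty$. For a suitable $\kappa$ we have
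$$\alpha\in\g\otimes\C(\{t\}),\qquad\C(\{t\})\,E=\C(\{t\})(g).$$

\noindent{\bf Step 2: the cocycle is meromorphic.} Let $\psi$ be a rational function on $G$, regular at the identity. The coordinates of $g$ lie in $\C(\{t\})E$, the elements of $E$ satisfy \eqref{e.add}, and the group law is algebraic. Hence $\psi\circ\gamma=(b\cdot a)/(d\cdot a)$, where $a$ is holomorphic on a small bidisc about $t=s=0$, and $b,d$ are germs in $t$ at a point $t_1\neq0$. By \eqref{e.coc}, the Taylor coefficients of $\psi\circ\gamma$ in $s$ are polynomials in $w$, the components of $\alpha$ and their derivatives. So they are meromorphic on a fixed disc. By Lemma~\ref{l.desc}, $\psi\circ\gamma$ is meromorphic at $t=s=0$. In other words, $\gamma$ is a point of $G$ over the field of meromorphic germs at $t=s=0$.

\smallskip
\noindent{\bf Step 3: the order of the pole.} By the theorems of Chevalley and Rosenlicht \cite{Ro}, $G$ has a connected normal linear subgroup $G_0\subset\mathrm{GL}_l(\C)$ such that $G/G_0$ is an Abelian variety, and $G=G_0G_1$, where $G_1$ is the identity component of the centre. Write $\g=\g_0\oplus\mathfrak c$ with $\mathfrak c\subset\g_1$, and accordingly $\alpha=\alpha_0+\alpha_1$.

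The projection of $\gamma$ to $G/G_0$ is a meromorphic map to a projective manifold. The pull-backs of the invariant $1$-forms are holomorphic outside its indeterminacy set, and hence everywhere. Their $ds$-coefficients at $s=0$ are the components of $w^m\alpha_1$. So $w^m\alpha_1$ is holomorphic in $t$, and $g_1=\exp\int\alpha_1\,dw\in G_1$ has a holomorphic cocycle $\gamma_1$.

We have $g=c\,g_1g_0$, where $c\in G$ is constant and $g_0\in G_0$ solves $g_0^{-1}g_0'=\alpha_0$. The cocycle $\gamma_1^{-1}\gamma$ of $g_0$ is meromorphic. Take $T$ from Lemma~\ref{l.lat}. Then $(g_0T,g_1)$ solves an equation \eqref{e.ode} on $\mathrm{GL}_l(\C)\times G_1$, and $g$ is rational in $(g_0T,g_1)$ over $\C(\{t\})$. This proves the theorem.
\end{proof}

The proof applies to any finite subset of $\cR$. So for maps that are not admissible it describes the family $\Psi$ of Proposition~\ref{p.maps} in the same way.

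\begin{proof}[Proof of Theorem~\ref{t.2}]
Let $x=(x_1,\dots,x_l)$ be rational functions on $G$ that are local coordinates centred at the identity, and let $\theta=x^{-1}$. Define $M'$ near $0\in\C^l\times\C^l\times\C$ by
$$\im W=\big|x\big(\theta(\bar Z_2)^{-1}\theta(Z_1)\big)\big|^2=|Z_1-\bar Z_2|^2+O(3).$$
It is real-algebraic and strictly pseudoconvex. For small $u_0>0$, let $g$ be the solution with $g(u_0)=e$, and put
$$f(z_1,z_2,w)=\Big(x\big(g(w)\theta(z_1)\big),\ \overline{x\big(g(\bar w)\theta(\bar z_2)\big)},\ \int_{u_0}^w\frac{d\tau}{\tau^m}\Big).$$
This map is biholomorphic at $(0,0,u_0)$, and $g(w)=\theta(Z_1)\theta(z_1)^{-1}$ is algebraic in $z$ and $f$. For $w=u+iu^my$ with $y$ real, the condition $f\in M'$ reads
$$\re\int_0^y\frac{d\eta}{(1+iu^{m-1}\eta)^m}=\Big|x\Big(\theta(\bar z_2)^{-1}\gamma(u,-iy)^{-1}\gamma(u,iy)\,\theta(z_1)\Big)\Big|^2 .$$
Both sides are independent of $u_0$. They are real-analytic at $z=u=y=0$, because $\gamma$ is holomorphic. The left-hand side is $y+O(y^2)$, and the right-hand side is $O(|z|^2+y^2)$. The implicit function theorem gives $y=\Phi(z,\bar z,u)=|z_1-\bar z_2|^2+O(|z|^3)$.

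Let $M=\{v=u^m\Phi\}$. Then $f$ sends $M$ into $M'$. Near $0$ the Levi form of $M$ is $u^m$ times a definite form. So $M$ is $m$-nonminimal and strictly pseudoconvex off $X$.
\end{proof}

\section{The monodromy}\label{s.7}

In this section we prove Theorem~\ref{t.4}. Choose an affine chart containing $F(p)$ and write $F=(1,F_1,\dots,F_n)^T$. On $\cM$ we have
\begin{equation}\label{e.quad}
\bar F(\zeta)^TH_+F(Z)=0 .
\end{equation}
This equation and its first derivatives in $\chi$ form a linear system of rank $n$ for $F(Z)$, with coefficients in $\cK\Omega^*$. Hence $F_j\in\cR$, and $F$ continues by Propositions~\ref{p.one} and~\ref{p.cont}.

\begin{proof}[Proof of Theorem~\ref{t.4}(i)]
Let $\hat F=\lambda F$, where $\lambda^{-(n+1)}$ is the Jacobian of $(F_1,\dots,F_n)$. The matrix $W=(\hat F,\partial_1\hat F,\dots,\partial_n\hat F)$ has determinant $1$, and $W/\lambda$ has entries in $\cR$. With summation over repeated indices,
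\begin{equation}\label{e.proj}
\partial_i\partial_j\hat F=\Gamma^k_{ij}\partial_k\hat F+\Pi_{ij}\hat F,\qquad\Gamma^k_{ij}=\Gamma^k_{ji},\qquad\Gamma^j_{ij}=0 .
\end{equation}

We claim that $\Gamma^k_{ij},\Pi_{ij}\in K$. The function $\bar F(\zeta)^TH_+\hat F(Z)$ is a unit multiple of $\rho=w-Q(z,\zeta)$ and satisfies \eqref{e.proj} in $Z$. Therefore on $\cM$
$$(\rho_{ij}-\Gamma^k_{ij}\rho_k)V^iV^j=0\quad\text{whenever}\quad\rho_iV^i=0 .$$
Together with the symmetry and trace conditions, these are linear equations for $\Gamma$ over $\cK$. They have only one solution in $\Omega$. Indeed, $M$ is Levi nondegenerate at $p$, so for fixed $Z$ the hyperplanes $\{\rho_iV^i=0\}$ fill an open set. The difference $S$ of two solutions then satisfies $S(V,V)\in\C V$ for all $V$. Thus $S(V,V)=\beta(V)V$ with $\beta$ linear, and the trace condition gives $\beta=0$. By Lemma~\ref{l.sub}, for unknowns in $\Omega$ the system is equivalent to one over $K$. So $\Gamma^k_{ij}\in K$. Comparing the coefficients of $\partial_k\hat F$ in $\partial_k\partial_i\partial_j\hat F=\partial_i\partial_k\partial_j\hat F$, $k\ne i$, expresses $\Pi_{ij}$ through $\Gamma$ and its derivatives. The claim follows, so $W^{-1}dW$ is meromorphic on $U$.

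Take a general $z_1$ near $z_0$, and put $Y(w)=W(z_1,w)$ and $P=Y^{-1}\hat F$. Then $Y^{-1}Y'$ and all Taylor coefficients of $P$ in $z-z_1$ are meromorphic on $\Delta_0$, and $P(z_1,w)=(1,0,\dots,0)^T$. The ratios $P_j/P_0$ lie in $K\Omega_w$ by Proposition~\ref{p.one}. By Lemma~\ref{l.desc} they lie in $K$.

The restrictions of $\lambda^{n+1}$ and of the entries of $W/\lambda$ to $z=z_1$ lie in $\cR_1$. By Proposition~\ref{p.add} and Lemma~\ref{l.desc}, the $(n+1)$-st powers of the entries of the cocycle of $Y$ are meromorphic at the origin. The cocycle is holomorphic for $w\ne0$, so it is meromorphic itself. Take $T$ from Lemma~\ref{l.lat} with $\kappa=1$. It remains to replace $Y,P$ by $YT$, $T^{-1}P/P_0$, and to clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.4}(ii)]
By (i), a positive turn about $X$ replaces $F$ by $\sigma F$, where $\sigma$ is the monodromy matrix of $Y$. Let $F_-$ be the branch near $M^-$ with $\arg w$ close to $-\pi$. Continue \eqref{e.quad} in $\cM$, letting $\arg\tau$ increase from about $0$ to about $\pi$. Since $|w/\tau-1|<1/2$, the argument of $w$ also increases to about $\pi$, so $F(Z)$ becomes $\sigma F_-(Z)$. The argument of $\bar\tau$ decreases to about $-\pi$, so $\bar F(\zeta)=\overline{F(\bar\zeta)}$ becomes $\bar F_-(\zeta)$. Hence on the complexification of $M^-$
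$$\bar F_-(\zeta)^TH_+\sigma F_-(Z)=0 .$$
At a general point $F_-$ is biholomorphic. So the complexification of the real hypersurface $F_-(M^-)$ is an open piece of the irreducible hypersurface $\{\eta^TH_+\sigma\xi=0\}$. The latter is then invariant under $(\xi,\eta)\mapsto(\bar\eta,\bar\xi)$. Therefore $H_+\sigma$ is proportional to a Hermitian matrix $H_-$, and $F_-(M^-)\subset\{\xi^*H_-\xi=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.4}(iii)]
{\bf Step 1.} Given $H_\pm$, write $H_+^{-1}H_-=e^{2\pi iB}$. Then $e^{2\pi iB^*}=H_+H_-^{-1}$, so
$$h(w)=w^{B^*}H_+w^B$$
is single-valued, and hence meromorphic at $0$. For real $u$ we have $h(u)=(u^B)^*H_\pm u^B$, where $\pm$ is the sign of $u$ and $\arg u\in\{0,-\pi\}$. Thus $\langle x,y\rangle=\bar y^Thx$ is a nondegenerate Hermitian form on $\C(\{w\})^{n+1}$, indefinite on both real half-axes. It is compatible with $\nabla=d/dw+B/w$.

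The form can be diagonalized with entries $\pm1$ and $\pm w$. Two of the entries are opposite, since otherwise it would be definite on one half-axis. So there are isotropic vectors $x_1,x_2$ with $\langle x_1,x_2\rangle=1$. For a series $\lambda$ with real coefficients, $e_0=x_1+i\lambda x_2$ is isotropic, and
$$\langle\nabla e_0,e_0\rangle=i\lambda'+c_0+c_1\lambda+c_2\lambda^2,$$
with $c_j$ independent of $\lambda$. This cannot vanish both for all constant $\lambda$ and for $\lambda=w$. Fix $\lambda$ with $\langle\nabla e_0,e_0\rangle\ne0$, and complete $e_0,\nabla e_0$ to a basis by vectors $e_1,\dots,e_{n-1}$.

\smallskip
\noindent{\bf Step 2.} For a large integer $\nu$ put
$$F(z,w)=w^B\Big(e_0(w)+w^\nu\sum z_je_j(w)\Big).$$
The determinant of $(F,\partial_zF,\partial_wF)$ equals
$$w^{\operatorname{tr}B+\nu(n-1)}\det\Big(e_0,\dots,e_{n-1},\nabla e_0+\sum z_j\nabla(w^\nu e_j)\Big).$$
So $F$ is locally biholomorphic near the origin off $X$. Let $w=u(1+is)$ with $u,s$ real, and put $x=(1+is)^B(e_0+w^\nu\sum z_je_j)$. For both signs of $u$,
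$$F^*H_\pm F=x^*h(u)x=\rho_0(u,s)+u^{\nu-c}\rho_1(z,\bar z,u,s).$$
Here $c$ does not depend on $\nu$, the functions $u^c\rho_0$ and $\rho_1$ are real-analytic at $0$, and $\rho_1=0$ for $z=0$. Moreover,
$$\rho_0(u,0)=0,\qquad\partial_s\rho_0(u,0)=2iu\langle\nabla e_0,e_0\rangle=u^b\varepsilon(u),\qquad\varepsilon(0)\ne0,\quad b\ge-c .$$
Put $\mu=b+c+1$ and $s=u^\mu y$, and take $\nu>b+c+\mu$. After division by $u^{b+\mu}$, the equation $x^*h(u)x=0$ becomes $\varepsilon(u)y+uR=0$, where $R$ is real-analytic and vanishes for $z=y=0$. Solve it as $y=\Phi(z,\bar z,u)$ and put $M=\{v=u^{\mu+1}\Phi\}$. This hypersurface contains $X$, and the two branches of $F$ send $M^\pm$ locally biholomorphically into $\Q^\pm$.

\smallskip
\noindent{\bf Step 3.} If $\sigma=H_+^{-1}H_-$, then $\sigma^*=H_+\sigma H_+^{-1}$. So $\sigma$ is similar to $\bar\sigma$, and hence to a real matrix. Conversely, let $\sigma$ be real and invertible. By the classical theorem of Frobenius there is an invertible real symmetric $H_+$ such that $H_-=H_+\sigma$ is symmetric. If both are indefinite, we are done. Otherwise $\sigma$ is self-adjoint for a definite form, and we may assume that it is real diagonal. Since $n+1\ge3$, two of its entries have the same sign. A real diagonal $H_+$ with opposite signs in these two places makes both $H_+$ and $H_+\sigma$ indefinite.
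\end{proof}

\section{The Levi regular case}\label{s.8}

Fix $\Q$ and $m$. Put $\mathfrak s=\mathfrak{su}(H)$ and $\langle x,y\rangle=y^*Hx$, and regard matrices as vector fields on $\CP^n$. We use the classical facts that local automorphisms of $\Q$ are projective and that its infinitesimal automorphisms form $\mathfrak s$, see \cite{CM}.

\begin{dfn}
A \emph{marked system} is a pair $(A,\xi)$, where $A:(\R,0)\to\mathfrak s$ is a real-analytic germ, $\xi\in\Q$ and $\langle A(0)\xi,\xi\rangle\ne0$. Its vector field on $\C\times\CP^n$ is
$$V_A=w^m\partial_w-A(w).$$
Two marked systems $(A,\xi)$ and $(\tilde A,\tilde\xi)$ are \emph{equivalent} if some map $(w,x)\mapsto(\phi(w),T(w)x)$ takes $(0,\xi)$ to $(0,\tilde\xi)$ and the orbits of $V_A$ to those of $V_{\tilde A}$. Here $\phi$ is a real-analytic diffeomorphism of $(\R,0)$, and $T:(\R,0)\to\operatorname{Aut}(\Q)$ is real-analytic.
\end{dfn}

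If $w^mY'=YA$, then $Y(w)x$ is constant on the orbits of $V_A$. So this is the usual equivalence of systems under gauge transformations and changes of the variable.

Let $\varpi$ be the local quotient map by the complex orbits of $V_A$ at $(0,\xi)$. The real flow of $V_A$ preserves $\R\times\Q$, while the imaginary flow is not tangent to it. Hence
$$M_{A,\xi}=\varpi(\R\times\Q)$$
is a germ of a smooth real-analytic hypersurface in $\C^n$. Equivalent marked systems clearly give biholomorphic germs. This is the correspondence in Theorem~\ref{t.5}.

\begin{proof}[Proof of Theorem~\ref{t.5}]
{\bf Step 1: $M_{A,\xi}$ belongs to the class.} Let $\xi,e_1,\dots,e_{n-1}$ be a basis of $\xi^\perp$, put $\theta(z)=\xi+\sum z_je_j$, and let $\gamma$ be the cocycle of $Y$. The map $(u,z,s)\mapsto(u,\gamma(u,s)\theta(z))$, with $u$ complex, gives coordinates at $(0,\xi)$. Since $Y(u)\gamma(u,s)=Y(u+u^ms)$, in these coordinates
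\begin{equation}\label{e.quot}
\varpi(u,z,s)=(z,u+u^ms).
\end{equation}
Using the real flow we may take $s=iy$ with $y$ real. The condition $\gamma(u,iy)\theta\in\Q$ is
$$\langle\theta,\theta\rangle+2iy\langle A(u)\theta,\theta\rangle+O(y^2)=0,$$
and $\langle\theta,\theta\rangle$ is a nondegenerate Hermitian form in $z$. So $y=\Phi(z,\bar z,u)$ is this form times a unit, and $M_{A,\xi}=\{v=u^m\Phi\}$ is Levi regular and in normal coordinates. Off $X$, suitable branches of $Y(w)\theta(z)$ are local equivalences with $\Q$.

\smallskip
\noindent{\bf Step 2: surjectivity.} Let $M$ be a Levi regular pseudospherical germ \eqref{e.M} modelled on $\Q$. For real $u$, the substitution $w=u+u^ms$ turns $M$ into
$$M_u=\big\{(z,s):\ \im s=(1+u^{m-1}\re s)^m\,\Phi(z,\bar z,u+u^m\re s)\big\}.$$
These hypersurfaces are Levi nondegenerate at $0$ and depend analytically on $u$, including $u=0$. The Chern--Moser normalization \cite{CM} is obtained from the implicit function theorem and ODEs, so it can be carried out analytically in $u$. The normal form is the quadric for $u$ in an interval, and hence for all small $u$. We get equivalences $F_u:(M_u,0)\to(\Q,\xi)$ depending analytically on $u$.

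The map \eqref{e.quot} sends $\hat M=\bigcup_u\{u\}\times M_u$ onto $M$. Its fibres are the orbits of
$$V=u^m\partial_u-(1+mu^{m-1}s)\partial_s,$$
and the real flow of $V$ preserves $\hat M$. The biholomorphism $(u,z,s)\mapsto(u,F_u(z,s))$ takes $\hat M$ to $\R\times\Q$. It therefore takes $V$ to a field $u^m\partial_u-A(u)$ with $A(u)\in\mathfrak s$ for real $u$. The value of $A(0)$ at $\xi$ is $dF_0(\partial_s)$, which is transverse to the complex tangent space. So $(A,\xi)$ is a marked system, and $M\cong M_{A,\xi}$.

\smallskip
\noindent{\bf Step 3: injectivity.} Let $h=(h_1,h_2)$ be a biholomorphism between two germs $M,\tilde M$ from Step~1, where $h_2$ is the $w$-component. It preserves $X$, so $h_2$ is $w$ times a unit. From $h(0,u)\in\tilde M$ we get $\im h_2(0,u)=O(u^{m+1})$. Thus $\phi(u)=\re h_2(0,u)$ is a diffeomorphism. The Segre variety $\{w=u\}$ of $(0,u)$ is mapped into that of $h(0,u)$, so $h_2(z,u)=\phi(u)+O(u^m)$. Consequently
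$$h_2(z,u+u^ms)=\phi(u)+\phi(u)^m\,\tilde s(u,z,s),$$
with $\tilde s$ holomorphic and $\tilde s(0)=0$.

The maps $(z,s)\mapsto(h_1(z,u+u^ms),\tilde s)$ send $M_u$ into $\tilde M_{\phi(u)}$. Their Jacobian is $(u/\phi(u))^m$ times that of $h$, so they are biholomorphic for $u=0$ as well. In the coordinates of Step~1, $\hat M$ is $\R\times\Q$. So these maps are local automorphisms of $\Q$, and form an analytic family $T(u)\in\operatorname{Aut}(\Q)$. The map $(\phi,T)$ covers $h$, so it takes orbits to orbits. The two marked systems are equivalent.

\smallskip
\noindent{\bf Step 4: the moduli.} Choose a closed disc about $0$ on which $A$ is holomorphic. Let $\mathcal B^0$ be the real Banach space of $\mathfrak s\otimes\C$-valued functions that are continuous on it, holomorphic inside, and $\mathfrak s$-valued on the real axis. Let $\mathcal B^1=\{S\in\mathcal B^0:S'\in\mathcal B^0\}$. The gauge map
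$$\mathcal G:\mathcal B^1\to\mathcal B^0,\qquad\mathcal G(S)=e^{-S}Ae^S+w^me^{-S}(e^S)',$$
has differential $S\mapsto w^mS'+[A,S]$ at $0$. The first term has index $(1-m)\dim\mathfrak s$, and the second is compact. The kernel has dimension at most $\dim\mathfrak s$. So the cokernel has dimension at most $m\dim\mathfrak s=m(n^2+2n)$.

Polynomials with rational coefficients in a fixed basis of $\mathfrak s$ are dense in $\mathcal B^0$. So the image of the differential has a complement $\mathcal E$ spanned by such polynomials. The map $(S,B)\mapsto\mathcal G(S)-B$ on $\mathcal B^1\times\mathcal E$ is a submersion at $0$. Its image contains a neighbourhood of $A$, and hence a polynomial $A_1$ with rational coefficients. Thus $A$ is gauge equivalent to an element of $A_1+\mathcal E$. There are only countably many such affine spaces, and the marking $\xi\in\Q$ adds $2n-1$ parameters.
\end{proof}

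\end{document}
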